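\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\oA}{\otimes_A}
\newcommand{\oB}{\otimes_B}
\newcommand{\eps}{\varepsilon}
\newcommand{\can}{\mathrm{can}}
\newcommand{\wh}{\widehat}
\newcommand{\coC}{\mathbin{\Box_{\cC}}}
\newcommand{\coD}{\mathbin{\Box_{\cD}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pre-torsors and factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of B\"ohm and
Brzezi\'nski that faithfully flat $A$-$B$ pre-torsors correspond bijectively to
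faithfully flat coring-Galois extensions, and are bi-Galois objects. The proof
rests on one factorisation criterion. It is shown that two of the pre-torsor
axioms are instances of this criterion, so that both directions of the
correspondence and its bijectivity are obtained together. The same criterion is
then shown to yield the equivalence of comodule categories induced by a
pre-torsor.
\end{abstract}

\maketitle

\section{Introduction}

Quantum torsors were introduced by Grunspan \cite{Gru} in order to describe a
non-commutative principal homogeneous space by a single ternary co-operation.
Schauenburg \cite{Sch:tor} identified faithfully flat quantum torsors with
Hopf-Galois objects, and Hobst \cite{Hob} extended the theory to two
non-commutative base algebras $A$ and $B$. By dropping the multiplicativity of
the co-operation, B\"ohm and Brzezi\'nski arrived at $A$-$B$ pre-torsors. Their
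main theorem \cite[Theorem~3.4]{BB} says that a faithfully flat pre-torsor $T$
amounts to a faithfully flat right Galois extension by an $A$-coring $\cC$, and
equally to a left one by a $B$-coring $\cD$, and that the two coactions commute.
Under further hypotheses, $\cC$ and $\cD$ have equivalent categories of comodules
\cite[Corollary~4.8]{BB}.

The proof in \cite{BB} has three separate parts. First, $\cC$ is cut out of
$T\oB T$ as an equaliser, this equaliser is shown to be pure, and a coproduct and
a counit are corestricted to it. Second, the pre-torsor axioms are verified for a
Galois extension. Third, the uniqueness of $\cC$ is derived from the theory of
coring extensions. Purity can be obtained more quickly from a split equaliser, as
is noted in a footnote in \cite{BB} and carried out for bimodule herds in
\cite{BV}. For torsors with $A$ equal to the ground ring, Schauenburg
\cite{Sch:tor} uses faithfully flat descent, and corestricts the coproduct with
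the help of the flatness of the descended module. A generalisation to comonads is
developed in \cite{BM}.

The purpose of this note is to replace these three parts by one argument. We start
from a map $\varrho:T\to T\oA\cC$ with a bijective canonical map, where $\cC$ is
merely a bimodule, and ask which maps $T\to T\oA N$ factor through $\varrho$. The
answer is one equation, which involves only the ternary map determined by
$\varrho$. For the identity of $T$ this equation is the second pre-torsor axiom,
and the factorisation is the counit. For $(\varrho\oA\cC)\circ\varrho$ it is the
third axiom, and the factorisation is the coproduct. For another Galois coaction
with the same ternary map, the factorisation is the isomorphism of corings. Thus
no purity lemma, coring extension or structure theorem is needed.

Definitions are recalled in Section~\ref{sec.prelim}. The correspondence is proven
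in Section~\ref{sec.main}, and in Section~\ref{sec.equiv} the equivalence of
comodule categories is deduced from the same lemmas. The multiplicative
refinements in \cite[Section~5]{BB}, which build on these two results, are not
reconsidered.

\section{Preliminaries. Corings, Galois extensions, faithful flatness}
\label{sec.prelim}

Algebras are associative and unital, over a commutative ring $k$. An object and
its identity map are denoted by the same symbol. We fix algebra maps
$\alpha:A\to T$ and $\beta:B\to T$, and regard $T$-modules as $A$- and $B$-modules
through them. The product of $T$, on either $T\oA T$ or $T\oB T$, is written $\mu$.
{\em Throughout, $T$ is faithfully flat as a right $A$-module and as a left
$B$-module.}

For every left $A$-module $N$, the map
\[
\eta_N:N\to T\oA N,\qquad n\mapsto 1\oA n,
\]
is injective, because $T\oA\eta_N$ has the retraction $\mu\oA N$. Symmetrically,
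$M\to M\oB T$ is injective for every right $B$-module $M$. In particular, $A$ and
$B$ can be treated as subalgebras of $T$. For a left $B$-module $X$ and a left
$B$-linear map $f:X\to T\oA N$, the left $T$-linear extension of $f$ is denoted by
\[
\wh f:T\oB X\to T\oA N,\qquad t\oB x\mapsto tf(x).
\]

An {\em $A$-coring} is an $A$-bimodule $\cC$ with bimodule maps
$\Delta:\cC\to\cC\oA\cC$ and $\eps:\cC\to A$ that are coassociative and counital;
see \cite{BW}. A {\em right coaction} on $T$ is a right $A$-linear map
$\varrho:T\to T\oA\cC$ such that
\begin{equation}\label{eq.coact}
(T\oA\eps)\circ\varrho=T,\qquad
(T\oA\Delta)\circ\varrho=(\varrho\oA\cC)\circ\varrho .
\end{equation}
It makes $B\subseteq T$ a {\em right $\cC$-Galois extension} if
\begin{equation}\label{eq.coinv}
B=\{b\in T\mid \varrho(bt)=b\varrho(t)\ \text{for all } t\in T\}
\end{equation}
and the canonical map $\can=\wh\varrho:T\oB T\to T\oA\cC$ is bijective. Two such
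structures $(\cC,\varrho)$ and $(\cC_1,\varrho_1)$ are {\em isomorphic} if
$\varrho_1=(T\oA g)\circ\varrho$ for a coring isomorphism $g:\cC\to\cC_1$.

A {\em left $\cD$-Galois extension} $A\subseteq T$, for a $B$-coring $\cD$ and a
coaction $\lambda:T\to\cD\oB T$, is the mirror image of this notion. Its canonical
map is
\[
\can':T\oA T\to\cD\oB T,\qquad t\oA t'\mapsto\lambda(t)t',
\]
and we put $\chi'(d)=\can'^{-1}(d\oB1)$ for $d\in\cD$. If both Galois structures
are present and $(\lambda\oA\cC)\circ\varrho=(\cD\oB\varrho)\circ\lambda$, then $T$
is called a {\em $\cC$-$\cD$ bi-Galois object}.

\section{Pre-torsors, Galois pairs and bi-Galois objects}\label{sec.main}

We recall \cite[Definition~3.1]{BB}. The standing assumption on $T$ is what is
meant there by a {\em faithfully flat} pre-torsor.

\begin{definition}\label{def.pre}
An {\em $A$-$B$ pre-torsor} structure on $T$ is a $B$-$A$ bimodule map
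$\tau:T\to T\oA T\oB T$ satisfying
\begin{itemize}
\item[(a)] $(\mu\oB T)\circ\tau=\beta\oB T$;
\item[(b)] $(T\oA\mu)\circ\tau=T\oA\alpha$;
\item[(c)] $(\tau\oA T\oB T)\circ\tau=(T\oA T\oB\tau)\circ\tau$.
\end{itemize}
\end{definition}

The next notion retains from a Galois extension only the bijectivity of the
canonical map. In the proof of Theorem~\ref{thm.main} one may take $X=T$
throughout; other modules $X$ are used in Section~\ref{sec.equiv}.

\begin{definition}\label{def.pair}
Let $X$ be a left $B$-module.

(1) A {\em Galois pair} $(P,\varphi)$ on $X$ consists of a left $A$-module $P$ and
a left $B$-linear map $\varphi:X\to T\oA P$ such that $\wh\varphi$ is bijective.
Its {\em translation map} and its {\em ternary map} are
\[
\chi=\wh\varphi^{\,-1}\circ\eta_P:P\to T\oB X,\qquad
\delta=(T\oA\chi)\circ\varphi:X\to T\oA T\oB X .
\]

(2) Given any left $B$-linear map $\delta:X\to T\oA T\oB X$ and a left $A$-module
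$N$, a left $B$-linear map $f:X\to T\oA N$ is called {\em $\delta$-compatible} if
\begin{equation}\label{eq.comp}
(T\oA\wh f\,)\circ\delta=(T\oA\eta_N)\circ f .
\end{equation}
\end{definition}

Since $\wh\varphi$ is left $T$-linear, its inverse is
$(\mu\oB X)\circ(T\oA\chi)$. Hence $T\oA\chi$ is a split monomorphism of left
$T$-modules, and the ternary map satisfies
\begin{equation}\label{eq.a}
(\mu\oB X)\big(\delta(x)\big)=1\oB x,\qquad\text{for all }x\in X.
\end{equation}

\begin{remark}
The device of obtaining a coproduct from a universal property is not new. It
underlies Takeuchi's coendomorphism coalgebras \cite{Tak}. A universal property of
the second Hopf algebra of a Galois object appears in \cite[Section~3]{Sch:big},
and Han and Schauenburg construct the coring structure of the Ehresmann Hopf
algebroid in this way \cite[Corollary~4.3, Theorem~4.4]{HS}. In those works the
universal property concerns maps that are colinear for a coaction given in
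advance. The point of Lemma~\ref{lem.fact} below is that it presupposes no coring
on either side, so that it can detect the pre-torsor axioms. The cokernel argument
in its proof is familiar from descent theory. The construction in
Lemma~\ref{lem.exist} is Schauenburg's descent construction from \cite{Sch:tor},
also used in \cite{BB}; it is proven here in full.
\end{remark}

\begin{theorem}[{\cite[Theorem~3.4]{BB}}]\label{thm.main}
Let $T$ be faithfully flat as a right $A$-module and as a left $B$-module. The
following are in bijective correspondence:
\begin{itemize}
\item[(i)] $A$-$B$ pre-torsor structures $\tau$ on $T$;
\item[(ii)] isomorphism classes of $A$-corings $\cC$ with a coaction $\varrho$
making $B\subseteq T$ a right $\cC$-Galois extension;
\item[(iii)] isomorphism classes of $B$-corings $\cD$ with a coaction $\lambda$
making $A\subseteq T$ a left $\cD$-Galois extension.
\end{itemize}
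The correspondence is given by
$\tau=(T\oA\chi)\circ\varrho=(\chi'\oB T)\circ\lambda$, where $\chi$ is the
translation map of $(\cC,\varrho)$. Corresponding structures make $T$ a
$\cC$-$\cD$ bi-Galois object.
\end{theorem}

\begin{proof}
We begin with the factorisation criterion.

\begin{lemma}\label{lem.fact}
Let $(P,\varphi)$ be a Galois pair on $X$ with ternary map $\delta$, and let $N$ be
a left $A$-module. Then $g\mapsto(T\oA g)\circ\varphi$ is a bijection from the left
$A$-linear maps $P\to N$ onto the $\delta$-compatible maps $X\to T\oA N$. The map
$g$ is recovered from its image $f$ by
\begin{equation}\label{eq.g}
\eta_N\circ g=\wh f\circ\chi .
\end{equation}
\end{lemma}

\begin{proof}
If $f=(T\oA g)\circ\varphi$, then $\wh f=(T\oA g)\circ\wh\varphi$, which gives
\eqref{eq.g}. As $\eta_N$ is injective, $f$ determines $g$. Tensoring \eqref{eq.g}
with $T$ and composing with $\varphi$ yields \eqref{eq.comp}.

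Conversely, let $f$ be $\delta$-compatible, and let $\pi$ be the cokernel map of
$\eta_N$. Then
\[
\big(T\oA(\pi\circ\wh f\circ\chi)\big)\circ\varphi
=\big(T\oA(\pi\circ\wh f\,)\big)\circ\delta
=\big(T\oA(\pi\circ\eta_N)\big)\circ f=0,
\]
so $\pi\circ\wh f\circ\chi=0$ by the uniqueness just proven. Hence \eqref{eq.g}
holds for a left $A$-linear map $g$. Now \eqref{eq.comp} reads
$(T\oA\eta_N)\circ(T\oA g)\circ\varphi=(T\oA\eta_N)\circ f$, and $T\oA\eta_N$ is
injective.
\end{proof}

The injectivity of $g\mapsto(T\oA g)\circ\varphi$ will be referred to as
{\em cancelling $\varphi$}.

\begin{lemma}\label{lem.exist}
Let $\delta:X\to T\oA T\oB X$ be a left $B$-linear map which satisfies \eqref{eq.a}
and is itself $\delta$-compatible. Then $\delta$ is the ternary map of a Galois
pair $(P,\varphi)$, where
\[
P=\{p\in T\oB X\mid\wh\delta(p)=1\oA p\}
\]
and $\varphi$ is the corestriction of $\delta$. Any two Galois pairs
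$(P_1,\varphi_1)$, $(P_2,\varphi_2)$ with the same ternary map are related by a
unique isomorphism $g:P_1\to P_2$ such that $\varphi_2=(T\oA g)\circ\varphi_1$.
\end{lemma}

\begin{proof}
Compatibility says that $T\oA(\wh\delta-\eta_{T\oB X})$ vanishes on $\delta(X)$. By
flatness, $\delta(X)\subseteq T\oA P$, so $\varphi$ is defined. Let
$m:T\oA P\to T\oB X$ be the map $t\oA p\mapsto tp$. Then $m\circ\wh\varphi$ is the
identity by \eqref{eq.a}, and $\wh\varphi\circ m$ is the identity by the definition
of $P$. Thus $(P,\varphi)$ is a Galois pair, its translation map is the inclusion,
and its ternary map is $\delta$.

By Lemma~\ref{lem.fact}, each $\varphi_i$ is compatible with the common ternary
map, and hence factors uniquely through the other one. The two factorisations are
mutually inverse, by cancelling $\varphi_1$ and $\varphi_2$.
\end{proof}

\begin{lemma}\label{lem.axioms}
Let $(\cC,\varrho)$ be a Galois pair on $T$ such that $\cC$ is an $A$-bimodule and
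$\varrho$ is right $A$-linear. Its ternary map $\tau$ is a pre-torsor structure if
and only if $\cC$ has a coring structure for which $\varrho$ is a coaction. Such a
coring structure is unique.
\end{lemma}

\begin{proof}
The maps $\can=\wh\varrho$, $\chi$ and $\tau$ are right $A$-linear, and (a) holds
by \eqref{eq.a}. The identity map $T\to T\oA A$ has the extension $\mu$, so its
$\tau$-compatibility is precisely (b).

Next consider $f=(\varrho\oA\cC)\circ\varrho$ and the map
\[
J=\can^{-1}\oA\chi:\ T\oA\cC\oA\cC\longrightarrow T\oB T\oA T\oB T .
\]
It is the bijection $\can^{-1}\oA\cC$ followed by $T\oB(T\oA\chi)$. Since
$T\oA\chi$ is a split monomorphism of left $T$-modules, $J$ and $T\oA J$ are
injective. From $\can^{-1}(\varrho(t))=1\oB t$ and $\can^{-1}\circ\eta_\cC=\chi$ we
get
\[
J\circ\wh f=T\oB\tau,\qquad J\circ\eta_{\cC\oA\cC}=\chi\oA\chi .
\]
So $T\oA J$ takes the two sides of \eqref{eq.comp} to
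\[
(T\oA T\oB\tau)\circ\tau\qquad\text{and}\qquad
(\tau\oA\chi)\circ\varrho=(\tau\oA T\oB T)\circ\tau .
\]
Thus the $\tau$-compatibility of $f$ is equivalent to (c).

By Lemma~\ref{lem.fact}, (b) and (c) therefore hold if and only if there are left
$A$-linear maps $\eps$ and $\Delta$ satisfying \eqref{eq.coact}. These maps are
unique, and they are right $A$-linear by \eqref{eq.g}. They automatically make
$\cC$ a coring. Indeed, by \eqref{eq.coact}, the assignment
$g\mapsto(T\oA g)\circ\varrho$ sends both $(\Delta\oA\cC)\circ\Delta$ and
$(\cC\oA\Delta)\circ\Delta$ to $(\varrho\oA\cC\oA\cC)\circ f$, and it sends both
$(\eps\oA\cC)\circ\Delta$ and $(\cC\oA\eps)\circ\Delta$ to $\varrho$. It remains to
cancel $\varrho$.
\end{proof}

Returning to the theorem, a structure $(\cC,\varrho)$ as in (ii) is a Galois pair
on $T$. Its ternary map is a pre-torsor structure by Lemma~\ref{lem.axioms}, and
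depends only on the isomorphism class. This defines a map from (ii) to (i).

The map is injective. If two structures have the same ternary map, then
Lemma~\ref{lem.exist} provides an isomorphism $g$ between the Galois pairs. It is
right $A$-linear by \eqref{eq.g}, so it is an isomorphism of corings by the
uniqueness in Lemma~\ref{lem.axioms}.

The map is surjective. Given a pre-torsor structure $\tau$, multiply the second and
third tensor factors in (c) and use (b). The result is
\[
(T\oA\eta_{T\oB T})\circ\tau=(T\oA\wh\tau)\circ\tau ,
\]
that is, $\tau$ is $\tau$-compatible. Together with (a), this allows us to apply
Lemma~\ref{lem.exist}. In the resulting pair $(\cC,\varrho)$, the module $\cC$ is
the kernel of an $A$-bimodule map and $\varrho$ is right $A$-linear. By
Lemma~\ref{lem.axioms}, $\cC$ is a coring coacting by $\varrho$. To verify
\eqref{eq.coinv}, recall that $\varrho$ is left $B$-linear. Conversely, if
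$\varrho(b)=b\varrho(1)$, then applying $\can^{-1}$ gives $1\oB b=b\oB1$. Hence the
class of $b$ is killed by the injective map $T/B\to(T/B)\oB T$, and $b\in B$.

Passing to opposite algebras and reversing the tensor factors preserves
Definition~\ref{def.pre} and the hypotheses, with the roles of $A$ and $B$
exchanged. This gives the bijection between (iii) and (i).

Finally, $\chi'\oB T\oA\chi$ takes $(\lambda\oA\cC)\circ\varrho$ and
$(\cD\oB\varrho)\circ\lambda$ to the two sides of (c). It is injective, being the
composite of $\cD\oB(T\oA\chi)$ and $(\chi'\oB T)\oA(T\oB T)$, where $T\oA\chi$ and
$\chi'\oB T$ are split monomorphisms of left and of right $T$-modules,
respectively. So the coactions commute.
\end{proof}

\begin{remark}\label{rem.pure}
Purity is now a consequence of the theorem. For a left $A$-module $N$, the pair
$(\cC\oA N,\varrho\oA N)$ is a Galois pair on $T\oA N$ with ternary map
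$\tau\oA N$. By Lemma~\ref{lem.exist} and \eqref{eq.g}, its translation map
$\chi\oA N$ identifies $\cC\oA N$ with the kernel of
$(\wh\tau-\eta_{T\oB T})\oA N$. This is \cite[Lemma~3.6]{BB}.
\end{remark}

\begin{example}
Let $A=B=k$ and let $T=\cC$ be a faithfully flat Hopf algebra with antipode $S$,
coacting on itself by its coproduct. Then
$\tau(t)=t_{(1)}\otimes S(t_{(2)})\otimes t_{(3)}$, and a map $f:T\to T\otimes N$
is $\tau$-compatible exactly when it is left colinear. Here Lemma~\ref{lem.fact}
reduces to the universal property of the cofree comodule $T\otimes N$.
\end{example}

\section{Equivalences from the factorisation criterion}\label{sec.equiv}

In this section $\tau$ is a pre-torsor structure on $T$, and $(\cC,\varrho)$ and
$(\cD,\lambda)$ are as in Theorem~\ref{thm.main}. The categories of left comodules
are denoted by ${}^\cC\!\cM$ and ${}^\cD\!\cM$. For a left $A$-module $N$, we
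regard $T\oA N$ as a left $\cD$-comodule via $\lambda\oA N$. We first show that,
once $\cD$ is available, compatibility is the same as colinearity.

\begin{lemma}\label{lem.colin}
Let $X$ be a left $\cD$-comodule with coaction $\lambda_X$, and put
$\delta_X=(\chi'\oB X)\circ\lambda_X$.
\begin{itemize}
\item[(1)] A left $B$-linear map $f:X\to T\oA N$ is $\delta_X$-compatible if and
only if it is $\cD$-colinear.
\item[(2)] Lemma~\ref{lem.exist} applies to $\delta_X$, and in the resulting Galois
pair $(P_X,\varphi_X)$ the map $\varphi_X$ is $\cD$-colinear.
\item[(3)] Every Galois pair $(P,\varphi)$ on $X$ with $\varphi$ colinear has the
ternary map $\delta_X$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The inverse of $\can'$ sends $d\oB t$ to $\chi'(d)t$, and $\lambda(t)$ to
$t\oA1$. Hence the bijection $\can'^{-1}\oA N$ turns the equation
$(\cD\oB f)\circ\lambda_X=(\lambda\oA N)\circ f$ into \eqref{eq.comp}.

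(2) The map $\can'$ is left $\cD$-colinear and $(\eps_\cD\oB T)\circ\can'=\mu$.
Therefore $\chi'$ is colinear and $\mu\circ\chi'=\beta\circ\eps_\cD$. It follows
that $\delta_X$ is colinear, hence compatible by (1), and that it satisfies
\eqref{eq.a}. The map $\varphi_X$ is compatible by Lemma~\ref{lem.fact}, hence
colinear.

(3) Apply $T\oA\wh\varphi^{\,-1}$ to \eqref{eq.comp} with $f=\varphi$.
\end{proof}

For a left $\cC$-comodule $N$ with coaction $\gamma_N$, the cotensor product
$T\coC N$ is the equaliser of $\varrho\oA N$ and $T\oA\gamma_N$. Write $\iota_N$
for its inclusion into $T\oA N$. The following hypothesis is condition (iii) of
\cite[Remark~4.7]{BB}.
\begin{itemize}
\item[(H)] $T$ is also faithfully flat as a right $B$-module, and the functor
$\cD\oB\cD\oB-$ preserves the equaliser $T\coC N$, for every left $\cC$-comodule
$N$.
\end{itemize}
The retract $\cD\oB-$ of this functor then preserves these equalisers too. As the
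coactions on $T$ commute, $\lambda\oA N$ restricts to a $\cD$-coaction on
$T\coC N$, so there is a functor $T\coC-:{}^\cC\!\cM\to{}^\cD\!\cM$.

\begin{theorem}[{\cite[Corollary~4.8]{BB}}]\label{thm.equiv}
Under hypothesis {\rm (H)}, the functor $T\coC-$ is an equivalence. Its inverse is
$\bar T\coD-$, where
\[
\bar T=(\cC\oA T)\cap(T\oB\cD)\subseteq T\oB T\oA T
\]
is a $\cC$-$\cD$ bicomodule with both coactions induced by $T\oB\tau\oA T$.
\end{theorem}

\begin{proof}
{\em The functor is fully faithful.} For a left $\cC$-comodule $N$, the map
$\wh{\iota_N}$ is the composite
\[
T\oB(T\coC N)\cong(T\oB T)\coC N\cong(T\oA\cC)\coC N\cong T\oA N,
\]
whose factors come from the flatness of $T$ as a right $B$-module, from $\can$ and
from $\eps$. So $(N,\iota_N)$ is a Galois pair, and $\iota_N$ is $\cD$-colinear.
Let $h:T\coC N\to T\coC N'$ be $\cD$-colinear. By Lemmas~\ref{lem.colin}
and~\ref{lem.fact}, there is a unique left $A$-linear map $g:N\to N'$ with
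$\iota_{N'}\circ h=(T\oA g)\circ\iota_N$. Both $\iota_N$ and $\iota_{N'}\circ h$
take values in cotensor products, whence
\begin{equation}\label{eq.mor}
\big(T\oA(\gamma_{N'}\circ g)\big)\circ\iota_N
=(\varrho\oA g)\circ\iota_N
=\big(T\oA((\cC\oA g)\circ\gamma_N)\big)\circ\iota_N .
\end{equation}
Cancelling $\iota_N$ shows that $g$ is $\cC$-colinear. Thus $h=T\coC g$ for a
unique morphism $g$.

{\em The functor is essentially surjective.} Take a left $\cD$-comodule $X$ and
write $(P,\varphi)$ for $(P_X,\varphi_X)$. The map $(\varrho\oA P)\circ\varphi$ is
$\cD$-colinear, since the coactions on $T$ commute. So there is a unique left
$A$-linear map $\gamma:P\to\cC\oA P$ with
\begin{equation}\label{eq.gamma}
(T\oA\gamma)\circ\varphi=(\varrho\oA P)\circ\varphi .
\end{equation}
The assignment $g\mapsto(T\oA g)\circ\varphi$ sends both
$(\Delta\oA P)\circ\gamma$ and $(\cC\oA\gamma)\circ\gamma$ to
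$(\varrho\oA\cC\oA P)\circ(\varrho\oA P)\circ\varphi$, and it sends
$(\eps\oA P)\circ\gamma$ to $\varphi$. Hence $\gamma$ is a coaction. By
\eqref{eq.gamma}, $\varphi=\iota_P\circ u_X$ for a map $u_X:X\to T\coC P$, which is
$\cD$-colinear because $\cD\oB\iota_P$ is injective. Now
$\wh\varphi=\wh{\iota_P}\circ(T\oB u_X)$, so $T\oB u_X$ is bijective. By (H), $u_X$
is bijective.

{\em The inverse functor.} For a colinear map $h:X\to X'$, the map $T\oB h$
restricts to $P_h:P_X\to P_{X'}$, and
$\varphi_{X'}\circ h=(T\oA P_h)\circ\varphi_X$. The computation \eqref{eq.mor},
with $\varphi_X$ in place of $\iota_N$, shows that $P_h$ is $\cC$-colinear. Thus
$X\mapsto P_X$ is a functor, and $u_X$ and $\wh{\varphi_X}$ are natural in $X$. In
particular this functor is inverse to $T\coC-$. Applying \eqref{eq.g} to
\eqref{eq.gamma} shows that the coaction of $P_X$ is the restriction of
$T\oB\delta_X$.

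It remains to express $P_X$ as a cotensor product. View $\cD$ as a subcomodule of
$T\oA T$ through $\chi'$, so that $\Delta_\cD$ and $\delta_\cD$ are induced by
$\tau\oA T$. The flatness of $T$ as a right $A$- and $B$-module gives
$P_\cD=P_{T\oA T}\cap(T\oB\cD)$, and this is $\bar T$ by Remark~\ref{rem.pure}. For
a left $B$-module $Y$, the pair $(\bar T\oB Y,\varphi_\cD\oB Y)$ is a Galois pair on
$\cD\oB Y$ with a colinear structure map. By Lemmas~\ref{lem.colin}(3)
and~\ref{lem.exist}, its translation map identifies $\bar T\oB Y$ with
$P_{\cD\oB Y}$, naturally in $Y$. This identification is $\cC$-colinear, since
\eqref{eq.gamma} determines the coaction. By functoriality,
$P_{\Delta_\cD}:\bar T\to\bar T\oB\cD$ is a $\cC$-colinear right $\cD$-coaction; it
is the restriction of $T\oB\Delta_\cD$. So $\bar T$ is a bicomodule as stated.

Now apply the functor $P$ to the equaliser
$X\to\cD\oB X\rightrightarrows\cD\oB\cD\oB X$, which splits in left $B$-modules.
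We obtain
\[
P_X\longrightarrow\bar T\oB X\rightrightarrows\bar T\oB\cD\oB X ,
\]
with the parallel maps $P_{\Delta_\cD}\oB X$ and $\bar T\oB\lambda_X$. Since
$T\oA P_X\cong T\oB X$ naturally, this diagram becomes an equaliser under $T\oA-$.
By faithful flatness it is an equaliser, that is, $P_X\cong\bar T\coD X$. Finally,
$\cC$ is a flat right $A$-module because $T\oA\cC\cong T\oB T$ is. Hence
$\bar T\coD X$ is a $\cC$-subcomodule of $\bar T\oB X$, and the isomorphism is one
of $\cC$-comodules, natural in $X$.
\end{proof}

\end{document}
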